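\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\overline{\psi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

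\begin{document}

\title[Heavy tails and stable laws: a short proof]{A short proof of the heavy tail
and stable limit theorems for iterated Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n^x=\psi_{\te_n}(X_{n-1}^x)$ be a Markov chain on $\R^d$ driven by i.i.d.\
Lipschitz maps that are close to similarities. Mirek proved that its stationary law has
a homogeneous tail of some index $\al>0$, and that for $\al\in(0,2]$ the normalized sums
$\sum_{k\le n}X_k^x$ have an $\al$--stable limit. We give short proofs of both
theorems, including the cases $\al=1,2$ and the nondegeneracy of the limits. Spectral
perturbation theory is replaced by a scalar recursion for characteristic functions, and
renewal theory on groups by the renewal theorem on the line and a maximum principle.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

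Let $\te,\te_1,\te_2,\ldots$ be i.i.d.\ random elements of a space $\Theta$, and let
$(x,\te)\mapsto\psi_\te(x)\in\R^d$ be measurable, and continuous in $x\in\R^d$. We
abbreviate $\psi=\psi_\te$, $\psi_n=\psi_{\te_n}$, and likewise for other functions of
$\te$. Our objects are the Markov chain and the Birkhoff sums
\begin{equation}\label{rec}
X_0^x=x,\qquad X_n^x=\psi_n(X_{n-1}^x),\qquad S_n^x=X_1^x+\dots+X_n^x .
\end{equation}
It is assumed throughout that for each $x$ the limit
\begin{equation}\label{back}
S=\lim_{n\to\infty}\psi_1\circ\dots\circ\psi_n(x)
\end{equation}
exists a.s.\ and is the same for all $x$. By \cite{DF} this follows from the standing
assumption of \cite{Mi}: $\psi$ has a Lipschitz constant $L$ with $\E|\log L|<\infty$
and $\E\log L<0$, and $\E\log^+|\psi(x_0)|<\infty$ for some $x_0$. The law $\nu$ of $S$
is stationary. It is the only stationary law, since $X_n^x$ converges in law to $\nu$
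for every $x$. Note that $S$ is independent of $\psi$.

The model case is the affine map $\psi(x)=Mx+Q$. Power tails of $\nu$ go back to Kesten
\cite{K} and Goldie \cite{G}, and the case where $M$ is a similarity of $\R^d$ was
treated in \cite{BDGHU}. Stable limits for $S_n^x$ were found by Guivarc'h and Le Page
\cite{GL1} for $d=1$, and by Buraczewski, Damek and Guivarc'h \cite{BDG} for
similarities. Mirek \cite{Mi} extended both results to Lipschitz maps. His tail theorem
rests on a renewal theorem for the group of similarities. His limit theorem uses
quasi--compactness of two families of Fourier operators, the perturbation theorem of
Keller and Liverani \cite{KL}, and resolvent estimates for their eigenprojections.

Other routes to stable limits are known. Point processes are used in \cite{GL2} for
affine maps. The papers \cite{BJMW,MW,MMW} start from a regularly varying stationary
sequence, cut the sum into blocks, and verify mixing and anti--clustering conditions.
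The closest of them is \cite{MMW}, which covers iterated Lipschitz maps for
$\al\in(0,2)\setminus\{1\}$. Gaussian limits with infinite variance are studied
separately in \cite{MM}.

The proof given here needs neither operators nor blocks, and one estimate serves all
$\al\in(0,2]$. The idea is to multiply $e^{i\ip u{S_n}}$ by an explicit factor
$h_u(X_n)$. For the stationary chain, the expectation $A_n$ of this product satisfies
\[
A_{n+1}=e^{\la(u)}A_n+O(|u|^{2\de})\qquad(0<\de\le1,\ \de<\al)
\]
with an explicit number $\la(u)$. On the scale of the limit theorem the errors add up
to $o(1)$, and the behavior of $\la$ at $0$ can be read off from the tail of $\nu$.
Beyond basic analysis and probability, the only result quoted in the proofs is the
classical key renewal theorem on $\R$.

Section \ref{sec:ex} describes three recursions that are used as tools. Section
\ref{sec:tail} proves the tail theorem. Section \ref{sec:four} establishes the
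recursion for $A_n$, and Section \ref{sec:exp} derives the limit theorem from it.

\subsection{Heavy tails}
Let $G=\R_+^*\times K$, where $K$ is a closed group of orthogonal matrices. We write
$g=rk$ and $|g|=r$, so that $|gx|=|g||x|$. The Haar measure on $G$ is
$dg=\frac{dr}{r}\,dk$, where $K$ has mass one. The hypotheses keep their labels from
\cite{Mi}; (H1) is needed only for the limit theorem and is stated there.

\begin{ass}\label{A}
There are measurable $M_\te\in G$, $N_\te\ge0$ and a number $\al>0$ such that:
\begin{enumerate}
\item[(H2)] $|\psi_\te(x)-M_\te x|\le N_\te$ for all $\te$ and all $x\in\supp\nu$;
\item[(H3)] the closed semigroup generated by the support of the law of $M$ is $G$;
\item[(H4)] $\log|M|$ is non--arithmetic;
\item[(H5)] $\E|M|^\al=1$;
\item[(H6)] $\E\big(|M|^\al\,|\log|M||\big)<\infty$;
\item[(H7)] $\E N^\al<\infty$.
\end{enumerate}
\end{ass}

Since $|M|$ is not constant, Jensen's inequality gives
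\[
\ka(s):=\E|M|^s<1\quad(0<s<\al),\qquad m_\al:=\E\big(|M|^\al\log|M|\big)>0 .
\]
Call a Borel function $f$ \emph{admissible} if $f(0)=0$ and
$|f(x)|\le C|x|^\al(1+|\log|x||)^{-\beta}$ for some $C$ and some $\beta>1$. Bounded
functions vanishing near $0$ are admissible.

\begin{thm}\label{HT}
Under Assumption \ref{A} there is a unique Radon measure $\La$ on $\R^d\setminus\{0\}$
such that
\begin{equation}\label{HT1}
\lim_{g\in G,\ |g|\to0}|g|^{-\al}\,\E f(gS)=\La(f)
\end{equation}
for every admissible $f$ that is continuous $\La$--a.e. It satisfies
$\La(f\circ g)=|g|^\al\La(f)$ for $g\in G$, and there is a finite $K$--invariant
measure $\si$ on $\Ss$ with
\begin{equation}\label{polar}
\La(f)=\int_0^\infty\!\!\int_{\Ss}f(rw)\,\si(dw)\,\frac{dr}{r^{\al+1}} .
\end{equation}
If $F$ is locally H\"older on $\R^d$ and $F(gx)=|g|^\al F(x)$ for all $g\in G$,
$x\in\R^d$, then
\begin{equation}\label{HT2}
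\si(F)=\frac1{m_\al}\,\E\big(F(\psi(S))-F(MS)\big).
\end{equation}
In particular,
\begin{equation}\label{HT3}
\lim_{t\to\infty}t^\al\,\P(|S|>t)=\frac1{\al m_\al}\,\E\big(|\psi(S)|^\al-|MS|^\al\big).
\end{equation}
Finally, $\La\ne0$ if and only if $\supp\nu$ is unbounded.
\end{thm}

\begin{rem}
In \cite{Mi} the moments of $|M|$ are finite beyond $\al$, and $\La\neq0$ is obtained
under an additional growth condition on $\E N^s/\ka(s)$. Neither is required here. On
the line, the growth condition was removed by Buraczewski and Damek \cite{BD} (see also
\cite{ABB}), and Step 5 of our proof is their argument written with norms. The renewal
equation in Steps 1 and 2 is that of \cite{G,BDGHU}. The maximum principle in Step 3 is
the classical device from \cite{CD} and from the proof of the renewal theorem in
\cite[Ch.~XI]{F}.
\end{rem}

\subsection{Limit theorem for the sums}

\begin{ass}\label{B}
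There is a measurable $Q_\te\ge0$ such that, for all $\te$:
\begin{enumerate}
\item[(H1)] $\bp_\te(x)=\lim_{t\downarrow0}t\psi_\te(x/t)$ exists for all $x\in\R^d$,
and equals $M_\te x$ for $x\in\supp\nu$;
\item[(L1)] $\psi_\te$ is Lipschitz with constant at most $|M_\te|$;
\item[(L2)] $|t\psi_\te(x/t)-\bp_\te(x)|\le tQ_\te$ for all $t>0$ and $x\in\R^d$;
\item[(L3)] $\E Q^\al<\infty$.
\end{enumerate}
\end{ass}

For $u,x\in\R^d$ define
\[
\vp(x)=\sum_{j\ge1}\bp_j\circ\dots\circ\bp_1(x),\qquad
h_u(x)=\E e^{i\ip u{\vp(x)}},\qquad
f_u(x)=\big(e^{i\ip ux}-1\big)h_u(x).
\]
The normalization and the centering are given by
\[
b_n=\begin{cases}n^{1/\al},&\al<2,\\ \sqrt{n\log n},&\al=2,\end{cases}
\qquad\qquad
\zeta(x)=\begin{cases}0,&\al<1,\\ x/(1+|x|^2),&\al=1,\\ x,&\al>1.\end{cases}
\]

\begin{thm}\label{LT}
Let Assumptions \ref{A} and \ref{B} hold with $0<\al\le2$. For every $x\in\R^d$, the
vectors $b_n^{-1}S_n^x-n\,\E\zeta(S/b_n)$ converge in law to an $\al$--stable vector
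with characteristic function $\exp C_\al(u)$, where
\begin{align*}
C_\al(u)&=\int\big(f_u(y)-i\ip u{\zeta(y)}\big)\,\La(dy)\qquad(\al<2),\\
C_2(u)&=-\frac14\int_{\Ss}\big(\ip uw^2+2\ip uw\ip u{\E\vp(w)}\big)\,\si(dw).
\end{align*}
For $t>0$ we have $C_\al(tu)=t^\al C_\al(u)$ if $\al\ne1$, while
\[
C_1(tu)=tC_1(u)+it\ip u{\tau(t)},\qquad
\tau(t)=\int\Big(\frac y{1+|ty|^2}-\frac y{1+|y|^2}\Big)\La(dy).
\]
If $\supp\La$ spans $\R^d$, then $\Re C_\al(v)<0$ for all $v\in\Ss$.
\end{thm}

Thus the vectors in question are those of \cite{Mi}: $n^{-1/\al}S_n^x$ for $\al<1$;
$n^{-1}S_n^x-n\xi(1/n)$ with $\xi(t)=\E\frac{tS}{1+|tS|^2}$ for $\al=1$; and
$b_n^{-1}(S_n^x-nm)$ with $m=\E S$ for $\al>1$.

\begin{rem}
The function $h_u$, the role of $\nu(f_u)$, and the use of a dual recursion for
nondegeneracy come from \cite{GL1,BDG,Mi}. The observation that (L2) gives errors
uniform in $x$ is Mirek's. Telescoping of characteristic functions is used, within
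blocks, in \cite{BJMW,MMW}. The main new step is Proposition \ref{key}, which compares
the characteristic function of $S_n^x$ with $\exp(n\nu(f_u))$ directly.
\end{rem}

\section{Examples}\label{sec:ex}

Let $(M,N)$ satisfy (H3)--(H7), and put
\[
\Pi_n=|M_1|\cdots|M_n|\quad(\Pi_0=1),\qquad Z=\sum_{j\ge1}\Pi_j,\qquad
B_n=\sum_{j=1}^n\Pi_{j-1}N_j,\qquad B=\lim_nB_n .
\]
For $0<s<\al$ the $s$th moments of the summands decay like $\ka(s)^j$. By subadditivity
(for $s\le1$) or Minkowski's inequality (for $s>1$),
\begin{equation}\label{mom}
\E Z^s<\infty\quad\text{and}\quad\E B^s<\infty\qquad(0<s<\al).
\end{equation}
In particular $\Pi_n\to0$ a.s. Conditions (H3)--(H6) pass from $M$ to $|M|$, with
$\R_+^*$ in place of $G$, and to the transpose $M^*\in G$. So each of the following
recursions satisfies \eqref{back} and Assumption \ref{A}, with the same $\al$ and
$m_\al$.

\subsection{A scalar perpetuity}\label{ex1}
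The maps $x\mapsto|M|x+N$ on $\R$ have stationary solution $B$.

\subsection{An extremal recursion}\label{ex2}
The maps $x\mapsto\max(|M|x,1)$ on $\R$ have stationary solution
$\Pi_*=\sup_{n\ge0}\Pi_n\in[1,1+Z]$, and (H2) holds with $1$ in place of $N$. Here the
expectation in \eqref{HT3} is positive. Indeed, the integrand is nonnegative. If it
vanished a.s., then $|M|\Pi_*$ would have the same law as $\Pi_*$. This is impossible,
because $\ka(s)<1$ and $1\le\E\Pi_*^s<\infty$ for $0<s<\al$.

\subsection{The dual recursion}\label{ex3}
For $v\in\Ss$, the maps $y\mapsto M^*y+v$ have stationary solution
\[
Y=v+\sum_{j\ge1}M_1^*\cdots M_j^*v=v+M_1^*Y',
\]
where $Y'$ is a copy of $Y$ independent of $M_1$. The law of $Y$ has unbounded support.
Indeed, if its support had finite diameter $D$, the last equation would give
$|M|D\le D$ a.s. As $\P(|M|>1)>0$, this means that $Y$ is a constant $y$. Then
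$|y-v|=|M||y|$ a.s. Since $|M|$ is not constant, $y=0$, and hence $v=0$, a
contradiction.

\section{The tail measure}\label{sec:tail}

In this section only Assumption \ref{A} is in force. Let $R_n$ be the limit
\eqref{back} formed from $\psi_{n+1},\psi_{n+2},\ldots$. It has law $\nu$ and is
independent of $\te_1,\dots,\te_n$. Moreover $R_0=S$ and $R_{n-1}=\psi_n(R_n)$ a.s.

\begin{lem}
Almost surely,
\begin{equation}\label{cmp}
|S-M_1\cdots M_nR_n|\le B_n\qquad(n\ge0).
\end{equation}
Consequently $|S|\le B$ a.s., and $\E|S|^s<\infty$ for $0<s<\al$.
\end{lem}

\begin{proof}
By (H2), $|R_{j-1}-M_jR_j|\le N_j$. Multiply the vector on the left by
$M_1\cdots M_{j-1}$ and sum over $j\le n$ to get \eqref{cmp}. Now let $n\to\infty$,
note that $\Pi_n|R_n|\to0$ in probability, and use \eqref{mom}.
\end{proof}

We use the key renewal theorem in the following form (see \cite[XI.1, XI.9]{F} and
\cite{AMN}). \emph{Let $(V_j)_{j\ge0}$ be a random walk on $\R$ whose steps are
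non--arithmetic with mean $c\in(0,\infty)$. If $z$ is continuous and
$\sum_{j\in\Z}\sup_{[j,j+1]}|z|<\infty$, then
$\sum_{j\ge0}\E z(s+V_j)\to c^{-1}\int_\R z$ as $s\to-\infty$.}

\begin{proof}[Proof of Theorem \ref{HT}]
A \emph{test function} is a real H\"older function $f$ with compact support in
$\R^d\setminus\{0\}$. Fix such an $f$, a H\"older exponent $\eps<\min(1,\al)$ for it,
and $a>0$ with $f=0$ on $\{|x|\le a\}$.

\smallskip\noindent\textit{Step 1. The renewal equation.}
For $g\in G$ put
\[
U(g)=|g|^{-\al}\E f(gS),\qquad
D(g)=|g|^{-\al}\big(f(g\psi(S))-f(gMS)\big),\qquad \chi(g)=\E D(g).
\]
The functions $U$ and $\chi$ are continuous, and by stationarity
\begin{equation}\label{ren}
U(g)=\chi(g)+\E\big(|M|^\al U(gM)\big).
\end{equation}
By (H2), the vectors $\psi(S)$ and $MS$ differ by at most $N$, and both have norm at
most $J=(|M|+N)(1+|S|)$. Hence $|D(g)|\le CN^\eps|g|^{\eps-\al}\one_{\{|g|J>a\}}$.
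Summing a geometric series and using independence, we get
\begin{equation}\label{dri}
\E\sum_{j\in\Z}\,\sup_{e^j\le|g|\le e^{j+1}}|D(g)|
\le C\,\E\big(N^\eps J^{\al-\eps}\big)
\le C\,\E(|M|+N)^\al\;\E(1+|S|)^{\al-\eps}<\infty .
\end{equation}

\smallskip\noindent\textit{Step 2. Convergence of averages over $K$.}
After $n$ iterations of \eqref{ren} the remainder is
$|g|^{-\al}\E f(gM_1\cdots M_nR_n)$, which tends to $0$. Let
$\overline U(r)=\int_KU(rk)\,dk$, and define $\overline\chi$ in the same way. By
invariance of $dk$,
\[
\overline U(r)=\sum_{j\ge0}\E\big(\Pi_j^\al\,\overline\chi(r\Pi_j)\big).
\]
If the law of each $M_j$ is reweighted by $|M_j|^\al$, then $\log\Pi_j$ becomes a
non--arithmetic random walk with mean step $m_\al$. In view of \eqref{dri}, the key
renewal theorem applies to $z(s)=\overline\chi(e^s)$ and gives
\begin{equation}\label{avg}
\lim_{r\to0}\overline U(r)=\ell(f):=\frac1{m_\al}\int_G\chi(g)\,dg .
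\end{equation}
Take for a moment a radial $f\ge\one_{\{1\le|x|\le2\}}$. Then $U(g)=\overline U(|g|)$
has a finite limit as $|g|\to0$ and is at most $C|g|^{-\al}$, so it is bounded. Summing
over dyadic shells, we obtain
\begin{equation}\label{up}
\P(|S|\ge t)\le Ct^{-\al}\qquad(t>0).
\end{equation}

\smallskip\noindent\textit{Step 3. Removing the average.}
Return to a general test function. By \eqref{up}, $U$ is bounded. If $g'\in G$ and
$\|g'-I\|\le\frac12$, then
$|f(gg'x)-f(gx)|\le C\|g'-I\|^\eps\one_{\{|gx|\ge a/2\}}$, because $f$ has compact
support. So \eqref{up} also gives
\[
\big||g'|^\al U(gg')-U(g)\big|\le C\|g'-I\|^\eps\qquad(g\in G).
\]
Thus the left translates of $U$ are uniformly bounded and equicontinuous.

Let $\gamma=\limsup_{|g|\to0}U(g)$, and choose $g_n$ with $|g_n|\to0$ and
$U(g_n)\to\gamma$. By the Arzel\`a--Ascoli theorem we may assume that $U(g_n\,\cdot)$
converges locally uniformly to a continuous function $W$. Clearly
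$W\le\gamma=W(I)$. By \eqref{dri}, $\chi(g)\to0$ as $|g|\to0$, so \eqref{ren} yields
\[
W(g)=\E\big(|M|^\al W(gM)\big).
\]
Since $\E|M|^\al=1$, the closed set $\{W=\gamma\}$ is stable under right multiplication
by the support of the law of $M$. It contains $I$, so by (H3) it is all of $G$.
Therefore $\overline U(|g_n|)=\int_KU(g_nk)\,dk\to\gamma$, and \eqref{avg} shows that
$\gamma=\ell(f)$. The same argument for $-f$ handles the lower limit. Hence
$U(g)\to\ell(f)$ as $|g|\to0$.

\smallskip\noindent\textit{Step 4. The measure $\La$.}
The measures $f\mapsto|g|^{-\al}\E f(gS)$ are uniformly bounded on compact subsets of
$\R^d\setminus\{0\}$, and they converge on test functions. So they converge vaguely to a
unique Radon measure $\La$, and $\La(f)=\ell(f)$ for test functions. Replacing $g$ by
$g'g$ in the limit gives $\La(f\circ g')=|g'|^\al\La(f)$. This implies \eqref{polar},
with the $K$--invariant measure $\si(E)=\al\La\{x:|x|>1,\ x/|x|\in E\}$. In particular,
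spheres centered at $0$ are $\La$--null.

Let $f$ be admissible and continuous $\La$--a.e. Vague convergence gives \eqref{HT1} for
the restriction of $f$ to each shell $\{2^j\le|x|<2^{j+1}\}$. By \eqref{up}, this shell
contributes at most $C(1+|j|)^{-\beta}$, uniformly in $g$. Summing over $j\in\Z$ proves
\eqref{HT1}.

For \eqref{HT2}, apply $\La(f)=\ell(f)$ to $f(x)=F(x)\omega(|x|)$, where $\omega$ is
smooth with compact support in $(0,\infty)$ and $\int\omega(r)\frac{dr}r=1$. Then
$\La(f)=\si(F)$, and $\int_G|g|^{-\al}f(gx)\,dg=F(x)$ for every $x$. Thus
$\int_GD(g)\,dg=F(\psi(S))-F(MS)$. By \eqref{dri} this variable is integrable and
Fubini's theorem applies, which gives \eqref{HT2}. Taking $F(x)=|x|^\al$ in \eqref{HT2}
and $f=\one_{\{|x|>1\}}$ in \eqref{HT1}, we get \eqref{HT3}.

\smallskip\noindent\textit{Step 5. Nontriviality of $\La$} (after \cite{BD}).
If $\supp\nu$ is bounded, then obviously $\La=0$. Suppose that it is unbounded. Steps
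1--4, applied to the recursions of Sections \ref{ex1} and \ref{ex2}, give
\[
\P(B>t)\le c_1t^{-\al}\quad(t>0),\qquad
\lim_{t\to\infty}t^\al\,\P(\Pi_*>t)=c_2>0 .
\]
Fix $b>0$ with $c_1b^{-\al}<c_2$, and let $\eta=\inf\{n:\Pi_n>t\}$. By \eqref{cmp}, we
have $|S|>t$ on each of the disjoint events $\{\eta=n,\ B_n\le bt,\ |R_n|>b+1\}$. As
$R_n$ is independent of $\te_1,\dots,\te_n$,
\begin{align*}
\P(|S|>t)&\ge\P(|S|>b+1)\,\P(\eta<\infty,\ B_\eta\le bt)\\
&\ge\P(|S|>b+1)\,\big(\P(\Pi_*>t)-\P(B>bt)\big).
\end{align*}
So the limit in \eqref{HT3} is at least $\P(|S|>b+1)(c_2-c_1b^{-\al})>0$, and
$\La\ne0$.
\end{proof}

\section{The Fourier transform of the sums}\label{sec:four}

From now on Assumptions \ref{A} and \ref{B} both hold. By (H1) and (L1), $\bp$ is
Lipschitz with constant at most $|M|$, and $\bp(tx)=t\bp(x)$ for $t\ge0$. Hence the
series defining $\vp$ converges a.s., and
\begin{equation}\label{phi}
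|\vp(x)-\vp(y)|\le Z|x-y|,\qquad \vp(tx)=t\vp(x),\qquad f_{tu}(x)=f_u(tx)\qquad(t\ge0).
\end{equation}
Define
\[
\la(u)=\E f_u(S).
\]

\begin{prop}\label{key}
Let $0<\de\le1$ and $\de<\al$. There is a constant $C$ such that, for all $u,x\in\R^d$
and $n\ge1$,
\[
\Big|\E e^{i\ip u{S_n^x}}-e^{n\la(u)}\Big|
\le C\Big((1+|x|)^\de|u|^\de+n|u|^{2\de}\Big)\max\big(1,e^{n\Re\la(u)}\big).
\]
\end{prop}

Fix $u$ and $\de$, and choose $\eps\in(0,\de]$ with $\de+\eps<\al$. Constants in this
section do not depend on $u$, $x$ or $n$. We use $|e^{is}-e^{it}|\le2|s-t|^\de$ without
further mention. Write $\la=\la(u)$, $h=h_u$, and
\[
H(x)=e^{i\ip ux}h(x)=\E e^{i\ip u{x+\vp(x)}},\qquad \Delta(x)=\E H(\psi(x))-h(x).
\]
By \eqref{phi} and \eqref{mom},
\begin{equation}\label{hol}
|h(x)-h(y)|+|H(x)-H(y)|\le C|u|^\de|x-y|^\de,\qquad |h|\le h(0)=1 .
\end{equation}
The first lemma says that $h$ is almost fixed by the map
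$h\mapsto\E\big(e^{i\ip u{\psi(\cdot)}}h(\psi(\cdot))\big)$.

\begin{lem}\label{defect}
We have $\nu(\Delta)=\la$, and for all $x,y\in\R^d$,
\[
|\Delta(x)|\le C|u|^\de,\qquad |\Delta(x)-\Delta(y)|\le C|u|^\de|x-y|^\eps .
\]
\end{lem}

\begin{proof}
By stationarity, $\nu(\Delta)=\nu(H-h)=\nu(f_u)=\la$. Conditioning on $\te_1$ in the
definition of $h$ gives $h(x)=\E H(\bp(x))$. Therefore
\[
\Delta(x)=\E\big(H(\psi(x))-H(\bp(x))\big).
\]
By (L2) with $t=1$ we have $|\psi(x)-\bp(x)|\le Q$, so the first bound follows from
\eqref{hol} and (L3). Both $\psi$ and $\bp$ are $|M|$--Lipschitz, so \eqref{hol} also
gives $|\Delta(x)-\Delta(y)|\le C|u|^\de|x-y|^\de$. Combine this with the first bound
and with $\min(1,s^\de)\le s^\eps$.
\end{proof}

Let $(X_n)$ be the chain \eqref{rec} started from $X_0$ with law $\nu$, independent of
$(\te_n)$. Put $S_n=X_1+\dots+X_n$ and $S_0=0$. By (L1),
\begin{equation}\label{couple}
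|X_j^x-X_j|\le\Pi_j|x-X_0|,\qquad |S_n^x-S_n|\le Z|x-X_0| .
\end{equation}
The second lemma shows that centering $\Delta$ gains another factor $|u|^\de$.

\begin{lem}\label{cov}
For all $n\ge0$,
$\ \big|\E\big(e^{i\ip u{S_n}}(\Delta(X_n)-\la)\big)\big|\le C|u|^{2\de}$.
\end{lem}

\begin{proof}
Let $\Delta_j(x)=\E\Delta(X_j^x)-\la=\E\big(\Delta(X_j^x)-\Delta(X_j)\big)$. By Lemma
\ref{defect} and \eqref{couple},
\[
|\Delta_j(x)|\le C|u|^\de\ka(\eps)^j(1+|x|)^\eps .
\]
Insert $e^{i\ip u{S_n}}=1+\sum_{j=1}^ne^{i\ip u{S_{j-1}}}\big(e^{i\ip u{X_j}}-1\big)$
into the expectation to be estimated. The term $1$ contributes $\nu(\Delta)-\la=0$. By
the Markov property, the remaining terms contribute
\[
\sum_{j=1}^n\E\Big(e^{i\ip u{S_{j-1}}}\big(e^{i\ip u{X_j}}-1\big)\Delta_{n-j}(X_j)\Big).
\]
In modulus this is at most
$C|u|^{2\de}\,\E(1+|S|)^{\de+\eps}\sum_{j\ge0}\ka(\eps)^j\le C|u|^{2\de}$.
\end{proof}

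\begin{proof}[Proof of Proposition \ref{key}]
Set $\Xi_n=\E e^{i\ip u{S_n}}$ and $A_n=\E\big(e^{i\ip u{S_n}}h(X_n)\big)$. By
\eqref{hol} and Lemma \ref{defect},
\begin{equation}\label{small}
|A_n|\le1,\qquad |A_n-\Xi_n|\le C|u|^\de,\qquad |\la|\le\min\big(2,C|u|^\de\big).
\end{equation}
The Markov property gives
\[
A_{n+1}=\E\big(e^{i\ip u{S_n}}H(X_{n+1})\big)
=A_n+\E\big(e^{i\ip u{S_n}}\Delta(X_n)\big).
\]
Consequently
\[
A_{n+1}-e^\la A_n
=\E\big(e^{i\ip u{S_n}}(\Delta(X_n)-\la)\big)+\la(\Xi_n-A_n)+(1+\la-e^\la)A_n .
\]
Each of the three terms is $O(|u|^{2\de})$, by Lemma \ref{cov} and \eqref{small}.
Iterating, we find
\[
|A_n-e^{n\la}A_0|\le Cn|u|^{2\de}\max\big(1,e^{n\Re\la}\big).
\]
By \eqref{small} we may replace $A_n$ by $\Xi_n$, and $A_0$ by $\Xi_0=1$, at the cost of
$C|u|^\de\max(1,e^{n\Re\la})$. Finally, \eqref{couple} gives
$\big|\E e^{i\ip u{S_n^x}}-\Xi_n\big|\le C(1+|x|)^\de|u|^\de$.
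\end{proof}

\section{Fractional expansions and the limit law}\label{sec:exp}

We now prove Theorem \ref{LT}. Take $\de=3\al/4$ if $\al\le1$, and $\de=1$ if
$1<\al\le2$. In every case $nb_n^{-2\de}\to0$; for $\al=2$ this quantity is $1/\log n$.
Also $1+\de>\al$ when $\al<2$.

\subsection{Convergence}
We claim that for every $u\in\R^d$,
\begin{equation}\label{exp}
n\la(u/b_n)-in\ip u{\E\zeta(S/b_n)}\longrightarrow C_\al(u).
\end{equation}
Recall from \eqref{phi} that $\la(tu)=\E f_u(tS)$.

\smallskip\noindent\textsc{Case $\al<2$.}
The function $f_u$ is bounded and continuous. By \eqref{hol},
$f_u(y)=i\ip uy+O(|y|^{1+\de})$ for $|y|\le1$. So $\widetilde f_u=f_u-i\ip u\zeta$ is
continuous and is bounded by a constant times
\[
\min(|y|,1)\ \ (\al<1),\qquad \min(|y|^{1+\de},1)\ \ (\al=1),\qquad
\min(|y|^2,|y|)\ \ (\al>1),
\]
uniformly for $u$ in bounded sets. In particular it is admissible. The left side of
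\eqref{exp} equals $b_n^\al\,\E\widetilde f_u(S/b_n)$, which tends to
$\La(\widetilde f_u)=C_\al(u)$ by \eqref{HT1}.

\smallskip\noindent\textsc{Case $\al=2$.}
Since $\E Z^{3/2}<\infty$, we have $h_u(y)=1+i\ip u{\E\vp(y)}+O(|y|^{3/2})$. Hence, for
$|y|\le1$,
\[
f_u(y)=i\ip uy-q(y)+O(|y|^{5/2}),\qquad
q(y)=\tfrac12\ip uy^2+\ip uy\ip u{\E\vp(y)} .
\]
The function $q$ is continuous, and $q(ty)=t^2q(y)$ for $t>0$. The function
$f_u(y)-i\ip uy+q(y)\one_{\{|y|\le1\}}$ is admissible and continuous off the unit
sphere, so \eqref{HT1} gives
\[
\la(tu)=it\ip um-t^2\,\E\big(q(S);\,|S|\le1/t\big)+O(t^2)\qquad(t\to0).
\]
Applying \eqref{HT1} and \eqref{polar} to $q\one_{\{1<|y|\le e\}}$, we see that
$\E\big(q(S);\,T<|S|\le eT\big)\to\si(q)$ as $T\to\infty$. Sum this over $T=e^{-j}/t$,
$1\le j\le|\log t|$. The part that is left over is $O(1)$, and so
\[
\E\big(q(S);\,|S|\le1/t\big)=\big(\si(q)+o(1)\big)|\log t| .
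\]
Since $nb_n^{-2}\to0$ and $nb_n^{-2}\log b_n\to\frac12$, the left side of \eqref{exp}
tends to $-\frac12\si(q)=C_2(u)$. This proves the claim.

\smallskip
By \eqref{exp}, $n\Re\la(u/b_n)$ is bounded. So the error in Proposition \ref{key},
applied at $u/b_n$, is $O(b_n^{-\de}+nb_n^{-2\de})=o(1)$. Hence the characteristic
function of $b_n^{-1}S_n^x-n\E\zeta(S/b_n)$ converges pointwise to $\exp C_\al$.

For $\al=2$, $C_2$ is a quadratic form. For $\al<2$, the scaling relations in Theorem
\ref{LT} follow from the homogeneity of $\La$ and the identity
\[
\widetilde f_{tu}(y)=\widetilde f_u(ty)+i\ip u{\zeta(ty)-t\zeta(y)},
\]
whose last term vanishes unless $\al=1$. When $\al=1$, \eqref{polar} gives
$\tau(t)=-\log t\int w\,\si(dw)$. As $C_\al$ is bounded on $\Ss$, it follows that
$C_\al$ is continuous at $0$ in all cases. L\'evy's continuity theorem now gives
convergence in law, and the scaling relations show that the limit is $\al$--stable.

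\subsection{Nondegeneracy}
Fix $v\in\Ss$. For $w\in\Ss$ put $p_0=\ip v{w+\vp(w)}$ and $p_1=\ip v{\vp(w)}$. We first
show that, for some constant $c_\al>0$,
\begin{equation}\label{re}
\Re C_\al(v)=-c_\al\,\E\int_{\Ss}\big(|p_0|^\al-|p_1|^\al\big)\,\si(dw).
\end{equation}
For $\al=2$ this is the definition of $C_2$, with $c_2=\frac14$. For $\al<2$ we have
$\Re\widetilde f_v(rw)=\E(\cos rp_0-\cos rp_1)$. Since $|p_0-p_1|\le1$ and
$|p_0+p_1|\le1+2Z$,
\[
|\cos rp_0-\cos rp_1|
=2\Big|\sin\frac{r(p_0-p_1)}2\,\sin\frac{r(p_0+p_1)}2\Big|
\le2(1+2Z)^\de\min(r^{1+\de},1).
\]
By Fubini's theorem we may therefore integrate first in $r$ in \eqref{polar}. This gives
\eqref{re} with $c_\al=\int_0^\infty(1-\cos r)\,r^{-\al-1}dr$.

For each $\te$, the set $\{x:\bp_\te(x)=M_\te x\}$ is a closed cone containing
$\supp\nu$. By \eqref{HT1} it also contains $\supp\La$. As $\supp\La$ is $G$--invariant,
we obtain $\vp(w)=\sum_{j\ge1}M_j\cdots M_1w$ for $w\in\supp\si$. In the notation of
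Section \ref{ex3}, this says that $p_0=\ip{M_1^*Y'+v}w$ and $p_1=\ip{M_1^*Y'}w$. Let
\[
F(y)=\int_{\Ss}|\ip yw|^\al\,\si(dw).
\]
This function is locally H\"older. It satisfies $F(gy)=|g|^\al F(y)$ for $g\in G$,
because $\si$ is $K$--invariant. Apply Theorem \ref{HT} to the dual recursion, and let
$\si_v$ be the resulting measure on $\Ss$. By \eqref{re} and \eqref{HT2},
\[
\Re C_\al(v)=-c_\al\,\E\big(F(M_1^*Y'+v)-F(M_1^*Y')\big)=-c_\al m_\al\,\si_v(F).
\]
The law of $Y$ has unbounded support, so $\si_v\ne0$. If $\supp\La$ spans $\R^d$, then
so does $\supp\si$, and $F>0$ on $\Ss$. Hence $\Re C_\al(v)<0$, and Theorem \ref{LT} is
proved. \qed

\end{document}
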